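\documentclass[12pt, a4paper]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Remark}{Remark}

\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\bk}{\mathbf{k}}

\begin{document}

\title{Einstein metrics and subgroups of maximal rank in classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
    No quotient of a compact classical group by a connected subgroup of maximal rank was known to lack an invariant
    Einstein metric. We show that such quotients exist for every group $\Sp(l)$, $l \geq 3$, and for all orthogonal
    groups of large rank. The first of them, $\Sp(3)/(\U(1) \times \Sp(1) \times \Sp(1))$, has no homogeneous Einstein
    metric for any transitive group. It follows that $14$ is the least dimension of a compact simply connected homogeneous
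    manifold of positive Euler characteristic without such a metric. We also give a family of generic homogeneous circle
    bundles over a fixed base in which the existence of an invariant Einstein metric depends on the slope.
\end{abstract}

\maketitle

\section{Introduction}

Deciding which homogeneous spaces carry an invariant Einstein metric is an old problem of Riemannian geometry.
A metric $g$ is \textit{Einstein} if $\text{Ric}_{g} = \lambda \cdot g$ for a constant $\lambda$. For invariant metrics
on $G/H$ this is a system of algebraic equations, and the question is whether it has a positive definite solution
(see \cite{Bes} and the survey \cite{J}). The answer depends on the sign of $\lambda$.

For $\lambda = 0$ the metric is flat (see \cite{AK}), and for $\lambda < 0$ the space is a solvmanifold (see \cite{BL}).

For $\lambda > 0$ the space is compact and no general criterion is available. An invariant Einstein metric exists if
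$H$ is a maximal connected subgroup (see \cite{WZ1}), and also if $G/H$ is a \textit{flag manifold}, i. e. $H$ is
the centralizer of a torus (see \cite[Ch. 8]{Bes}). It exists as well if a certain complex built from the subgroups
between $H$ and $G$ is not contractible (see \cite{BWZ, B1, Gr}). Every compact simply connected homogeneous manifold of
dimension at most $11$ has a homogeneous Einstein metric (see \cite{BK1}). Spaces without invariant Einstein metrics were
discovered by M. Wang and W. Ziller in \cite{WZ1}, the smallest one being the $12$-dimensional space $\SU(4)/\SU(2)$.
Further series were found in \cite{PS, B2, DK}.

The spaces of positive Euler characteristic, i. e. those with $\text{rk } H = \text{rk } G$, form a distinguished class.
They split into products of quotients of simple groups. C. B\"{o}hm and M. Kerr ask for the classification of the Einstein
spaces in this class in \cite[Problem 4]{BK2}. They point out that non-existence examples are known for exceptional
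groups, but that none is known for a classical group. For classical $G$ the complex mentioned above is non-contractible
exactly when all factors of $H$ have the same type (a result of Rau\ss e, see \cite{BK2}). Thus the question concerns
the subgroups which mix unitary factors with orthogonal or symplectic ones.

In the present paper this question is answered. We consider the spaces
\begin{equation*}
    M_{n, \bk} = \frac{\Sp(n + k)}{\U(n) \times \Sp(k_{1}) \times \dots \times \Sp(k_{s})}
    \ \ \text{ or } \ \
    \frac{\SO(2n + k)}{\U(n) \times \SO(k_{1}) \times \dots \times \SO(k_{s})},
\end{equation*}
where $k = k_{1} + \dots + k_{s}$. We prove (see Theorem \ref{MainTheorem}) that
$\Sp(n+2)/(\U(n) \times \Sp(1) \times \Sp(1))$ has no invariant Einstein metric for any $n \geq 1$. In general we attach to
$\bk$ an explicit integer $\Delta$ and prove non-existence for $\Delta > 0$ and large $n$ (see Theorem \ref{LargeN}).
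The sign condition is sharp (see Theorem \ref{Converse}). This gives examples for all groups of type $C_{l}$, $l \geq 3$,
and of types $B_{l}$, $D_{l}$ with $l$ large. For type $A_{l}$ there are none, since all quotients in question are flag
manifolds. Our first example has dimension $14$. We show that this dimension is the least possible, and that the underlying
manifold has no homogeneous Einstein metric at all (see Theorem \ref{Fourteen}). The full classification asked for in
\cite[Problem 4]{BK2} is not obtained here.

Our setting resembles the construction of noncompact Einstein spaces by D. V. Alekseevsky and A. N. Lavrov \cite{AL},
which extends the one of V. Cort\'{e}s \cite{C}. They start from an equivariant bracket $\wedge^{2} W \longrightarrow V$
and a derivation with eigenvalues $(0, \frac{1}{2}, 1)$. Only a part of the subalgebra of degree $0$ is put into
the isotropy algebra, and the Ricci tensor is evaluated on pairwise non-equivalent modules. We work with
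the compact real form of a simple Lie algebra with such a grading. In \cite{AL} the remaining part of degree $0$ acts on
$W$ by symmetric operators and leaves the Ricci curvature of $W$ unchanged. In the compact case it lowers this curvature.
Comparison of the traces of the Ricci operator over $W$ and $V$ bounds the loss from above, while the equations in degree
$0$ bound it from below. The upper bound is a discriminant condition of the kind used in \cite{WZ1} for two isotropy summands.

The same computation applies to torus bundles, which are studied in \cite{WZ2, KWZ}. Problem 1 of \cite{BK2} asks to reduce
the existence question in a given dimension to a finite problem. The reduction discussed there would follow if existence did not
depend on the slope of the isotropy torus. It is noted in \cite{BK2} that this can fail at special slopes, where
the space of invariant metrics is larger. We show (see Theorem \ref{Slopes}) that it fails for generic slopes too:
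in one family of $17$-dimensional circle bundles both existence and non-existence occur infinitely often.

\section{Compact homogeneous space $M_{n, \bk}$}

Let $\bk = (k_{1}, \dots, k_{s})$, $s \geq 2$, be positive integers with the sum $k$. We treat two cases together.
In the \textit{symplectic case} we put
\begin{equation*}
    \mathbb{F} = \mathbb{H}, \ \ \ G(N) = \Sp(N), \ \ \ \delta = 1, \ \ \ m = n, \ \ \text{ where } n \geq 1.
\end{equation*}
In the \textit{orthogonal case} we put
\begin{equation*}
    \mathbb{F} = \mathbb{R}, \ \ \ G(N) = \SO(N), \ \ \ \delta = -2, \ \ \ m = 2n, \ \ \text{ where } n \geq 2, \ k_{i} \geq 3.
\end{equation*}
In both cases $\U(n)$ is a symmetric subgroup of $G(m)$. We write
\begin{equation*}
    \mu := m + \delta \geq 2, \ \ \ \kappa := \dim_{\mathbb{R}} \mathbb{F}.
\end{equation*}
On the Lie algebra $\mathfrak{g}(N)$ of $G(N)$ we fix the invariant scalar product $Q(X, Y) = -2 \, \text{Re tr } XY$ in
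the symplectic case and $Q(X, Y) = -\frac{1}{2} \text{tr } XY$ in the orthogonal case. Then the Killing form of
$\mathfrak{g}(N)$ is
\begin{equation}\label{Killing}
    B = -2(N + \delta) \, Q.
\end{equation}

Define $M_{n, \bk} := G/H$, where $G = G(m + k)$ and $H = \U(n) \times G(k_{1}) \times \dots \times G(k_{s})$.
Divide the matrices into blocks of sizes $m, k_{1}, \dots, k_{s}$, numbered by $0, 1, \dots, s$. Let
$W_{i} \subset \mathfrak{g}$ consist of the matrices supported in the blocks $(0, i)$, $(i, 0)$, and let $P_{ij} = P_{ji}$
consist of those supported in the blocks $(i, j)$, $(j, i)$. Let $V$ be the orthogonal complement of $\mathfrak{u}(n)$ in
$\mathfrak{g}(m)$. We obtain the reductive decomposition
\begin{equation}\label{Decomposition}
    \mathfrak{g} = \mathfrak{h} + \mathfrak{m}, \ \ \ \mathfrak{m} = P + W + V, \ \ \
    P = \sum_{i < j} P_{ij}, \ \ \ W = \sum_{i} W_{i}.
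\end{equation}
A suitable element of the complexified centre of $\mathfrak{u}(n)$ acts on $P^{\mathbb{C}}$, $W^{\mathbb{C}}$,
$V^{\mathbb{C}}$ with the eigenvalues $0$, $\pm \frac{1}{2}$, $\pm 1$. This is the grading mentioned in the introduction.

\begin{Theorem}\label{Isotropy}
    The space $M_{n, \bk}$ has the following properties:
    \begin{enumerate}[(i)]
        \item it is simply connected,
        \item $H$ has maximal rank in the symplectic case, and in the orthogonal case if at most one $k_{i}$ is odd,
        \item $V$, $W_{i}$, $P_{ij}$ are irreducible pairwise non-equivalent $H$-modules of dimensions
            $\frac{1}{4} \kappa m \mu$, $\kappa m k_{i}$, $\kappa k_{i} k_{j}$.
    \end{enumerate}
\end{Theorem}
\noindent\textit{Proof:}
The group $H$ is connected and $\pi_{1}(H) \rightarrow \pi_{1}(G)$ is onto, which gives (i). Statement (ii) is a count of ranks.
In the symplectic case $V \simeq S^{2} \mathbb{C}^{n}$ and $W_{i} \simeq \mathbb{C}^{n} \otimes \mathbb{C}^{2k_{i}}$.
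In the orthogonal case $V \simeq \wedge^{2} \mathbb{C}^{n}$ and $W_{i} \simeq \mathbb{C}^{n} \otimes \mathbb{C}^{k_{i}}$.
These complex modules are irreducible and the centre of $\U(n)$ acts on them by non-trivial characters, so they are
irreducible over $\mathbb{R}$. The complexification of $P_{ij}$ is the tensor product of the standard modules of $G(k_{i})$
and $G(k_{j})$, hence it is irreducible. Finally, each of the modules is determined by the set of factors of $H$ which act
on it non-trivially.
\hfill$\Box$

By Schur's lemma every $G$-invariant metric on $M_{n, \bk}$ has the form
\begin{equation}\label{Metric}
    g = v \, Q|_{V} + \sum_{i} w_{i} \, Q|_{W_{i}} + \sum_{i < j} x_{ij} \, Q|_{P_{ij}}, \ \ \ v, \ w_{i}, \ x_{ij} > 0.
\end{equation}
Its Ricci operator acts on $V$, $W_{i}$, $P_{ij}$ by scalars, which we denote by $r_{V}$, $r_{i}$, $r_{ij}$.
We put $x_{ji} := x_{ij}$ and $y_{i} := 1/w_{i}$.

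We will need two numbers which depend on $\bk$ but not on $n$:
\begin{equation}\label{Sigma}
    \sigma := \sum_{i < j} k_{i} k_{j} (k_{i} + k_{j} + \delta) + \frac{3}{2} \sum_{i < j < l} k_{i} k_{j} k_{l},
    \ \ \ \ \Delta := 4 \sigma - k^{3}.
\end{equation}
If $e_{2}$, $e_{3}$ are the elementary symmetric functions of the $k_{i}$, then
$\sigma = (k + \delta) e_{2} - \frac{3}{2} e_{3}$. Since $e_{2} \leq \frac{1}{2} k (k-1)$, we have
$0 < \sigma < \frac{1}{2} k^{3}$. Passing to power sums we get
\begin{equation}\label{Delta}
    \Delta = \sum_{i} k_{i}^{2} (k - 2k_{i}) + 2 \delta \Big( k^{2} - \sum_{i} k_{i}^{2} \Big).
\end{equation}

\section{The Einstein equation on $M_{n, \bk}$}

\subsection{Computation of Ricci curvature}
Enumerate the irreducible summands of $\mathfrak{m}$ as $\mathfrak{m}_{a}$, and let $x_{a}$ be the corresponding
coefficients in (\ref{Metric}). Following \cite{WZ1}, put $[abc] := \sum Q([X, Y], Z)^{2}$, where $X$, $Y$, $Z$ run over
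$Q$-orthonormal bases of $\mathfrak{m}_{a}$, $\mathfrak{m}_{b}$, $\mathfrak{m}_{c}$. These numbers are symmetric in
$a, b, c$. By \cite[Lemma 1.1]{PS} and (\ref{Killing}), the eigenvalue of the Ricci operator on $\mathfrak{m}_{a}$ is
\begin{equation}\label{ParkSakane}
    \frac{\mu + k}{x_{a}} + \frac{1}{4 \dim \mathfrak{m}_{a}} \sum_{b, c} [abc] \,
    \frac{x_{a}^{2} - x_{b}^{2} - x_{c}^{2}}{x_{a} x_{b} x_{c}},
\end{equation}
where the sum is taken over ordered pairs.

\begin{Theorem}\label{RicciTheorem}
    The Ricci operator of the metric (\ref{Metric}) is given by the formulas
    \begin{equation*}
        r_{V} = \frac{\mu}{v} + \frac{v}{2} \sum_{i} k_{i} y_{i}^{2},
    \end{equation*}
    \begin{equation*}
        r_{i} = (\mu + k) y_{i} - \frac{\mu v}{4} y_{i}^{2}
            + \sum_{j \neq i} k_{j} \frac{w_{i}^{2} - w_{j}^{2} - x_{ij}^{2}}{2 w_{i} w_{j} x_{ij}},
    \end{equation*}
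    \begin{equation*}
        x_{ij} r_{ij} = k_{i} + k_{j} + \delta + m \frac{x_{ij}^{2} - (w_{i} - w_{j})^{2}}{2 w_{i} w_{j}}
            + \sum_{l \neq i, j} k_{l} \frac{x_{ij}^{2} - (x_{il} - x_{jl})^{2}}{2 x_{il} x_{jl}}.
    \end{equation*}
\end{Theorem}
\noindent\textit{Proof:}
We have $[V, V] \subset \mathfrak{u}(n)$. Hence block multiplication shows that, up to order, only the triples
$(V, W_{i}, W_{i})$, $(W_{i}, W_{j}, P_{ij})$ and $(P_{ij}, P_{jl}, P_{il})$ with distinct $i, j, l$ can contribute to
(\ref{ParkSakane}).

Let $X \in V$ be a $Q$-unit vector. Comparing the Killing forms of $\mathfrak{g}(m + k_{i})$ and $\mathfrak{g}(m)$ we get
$-\text{tr} (\text{ad}_{X}|_{W_{i}})^{2} = 2k_{i}$. Therefore
\begin{equation*}
    [V W_{i} W_{i}] = 2 k_{i} \dim V = \frac{\mu}{2} \dim W_{i}.
\end{equation*}

For $q \in \mathbb{F}$ and $\alpha \neq \beta$ put $X_{\alpha\beta}(q) = q E_{\alpha\beta} - \bar{q} E_{\beta\alpha}$.
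Its squared $Q$-norm is $\kappa |q|^{2}$, and $[X_{\alpha\beta}(q), X_{\beta\gamma}(q')] = X_{\alpha\gamma}(qq')$ for distinct
$\alpha, \beta, \gamma$. So each triple of indices from three different blocks contributes
$\kappa^{2} \cdot \kappa^{-1} = \kappa$, and
\begin{equation*}
    [W_{i} W_{j} P_{ij}] = \kappa m k_{i} k_{j}, \ \ \ [P_{ij} P_{jl} P_{il}] = \kappa k_{i} k_{j} k_{l}.
\end{equation*}
It remains to substitute these values into (\ref{ParkSakane}). In the last formula the squares are completed by means of
$\mu + k = k_{i} + k_{j} + \delta + m + \sum_{l \neq i, j} k_{l}$.
\hfill$\Box$

From now on we scale the metric so that $\sum k_{i} y_{i} = k$. We introduce the quantities
\begin{equation*}
    u := \frac{1}{k} \sum_{i} k_{i} (y_{i} - 1)^{2} \geq 0, \ \ \ \
    z := \frac{1}{k} \sum_{i < j} k_{i} k_{j} x_{ij} y_{i} y_{j} > 0,
\end{equation*}
and define $\rho > -\frac{\mu}{2}$ by the equality $v = \frac{2\mu}{\mu + 2\rho}$. Note that
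\begin{equation}\label{Variance}
    \sum_{i} k_{i} y_{i}^{2} = k (1 + u), \ \ \ \ \sum_{i < j} k_{i} k_{j} (y_{i} - y_{j})^{2} = k^{2} u.
\end{equation}

\begin{Corollary}\label{Traces}
    If $\text{\emph{Ric}}_{g} = \lambda \cdot g$, then
    \begin{equation}\label{EqV}
        \lambda = \frac{\mu}{v} + \frac{k v}{2} (1 + u),
    \end{equation}
    \begin{equation}\label{EqW}
        \lambda = \mu + k - \frac{\mu v}{4} (1 + u) - z,
    \end{equation}
    \begin{equation}\label{EqP}
        \lambda \sum_{i < j} k_{i} k_{j} x_{ij} \geq \sigma
            + \frac{m}{2} \sum_{i < j} k_{i} k_{j} \Big( x_{ij}^{2} y_{i} y_{j} - \frac{(y_{i} - y_{j})^{2}}{y_{i} y_{j}} \Big).
    \end{equation}
    Equality holds in (\ref{EqP}) if all $x_{ij}$ are equal, in particular for $s = 2$. Moreover, $0 < \rho < k$ and
    \begin{equation}\label{EqRho}
        z + \frac{(\mu + 2k) v u}{4} = \frac{2 \rho (k - \rho)}{\mu + 2\rho},
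    \end{equation}
    \begin{equation}\label{Discriminant}
        \mu (\mu + 2k) u \leq k^{2} - 2 (\mu + k) z + z^{2} < k^{2}.
    \end{equation}
\end{Corollary}
\noindent\textit{Proof:}
Equation (\ref{EqV}) is $r_{V} = \lambda$. Equation (\ref{EqW}) is $\frac{1}{k} \sum k_{i} r_{i} = \lambda$, where
the terms with $w_{i}^{2} - w_{j}^{2}$ cancel in pairs. In the sum $\sum_{i < j} k_{i} k_{j} x_{ij} r_{ij}$ a triple
$i < j < l$ with $(x_{ij}, x_{il}, x_{jl}) = (a, b, c)$ contributes
\begin{equation*}
    \frac{k_{i} k_{j} k_{l}}{2} \Big( 3 + \frac{a(a-b)(a-c) + b(b-a)(b-c) + c(c-a)(c-b)}{abc} \Big).
\end{equation*}
The numerator is non-negative by Schur's inequality and vanishes for $a = b = c$. This gives (\ref{EqP}).

Subtracting (\ref{EqV}) from (\ref{EqW}) we obtain
\begin{equation*}
    \mu + k - z = \frac{\mu}{v} + \frac{(\mu + 2k) v}{4} (1 + u).
\end{equation*}
In terms of $\rho$ this is (\ref{EqRho}), and $z > 0$ forces $0 < \rho < k$. The same equality shows that $z < \mu + k$.
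By the inequality of arithmetic and geometric means it also gives $(\mu + k - z)^{2} \geq \mu (\mu + 2k)(1 + u)$.
These two facts are (\ref{Discriminant}).
\hfill$\Box$

\begin{Remark}
    For $s = 1$ we would have $u = z = 0$. Then (\ref{EqRho}) gives $\rho = 0$ or $\rho = k$, which are the two
    Einstein metrics of a flag manifold with two isotropy summands (see \cite{DK}). The first one is K\"{a}hler, and its
    coefficients $w_{1} : v = \frac{1}{2} : 1$ are the eigenvalues of the grading.
\end{Remark}

\subsection{Non-existence of Einstein metrics}
For $s = 2$ we write $x := x_{12}$. By Theorem \ref{RicciTheorem} the equation $r_{1} = r_{2}$ then reads
\begin{equation}\label{Difference}
    (y_{1} - y_{2}) \bigg( \mu + k - (y_{1} + y_{2}) \Big( \frac{\mu v}{4} + \frac{k}{2 x y_{1} y_{2}} \Big) \bigg)
        + \frac{k_{1} - k_{2}}{2} x y_{1} y_{2} = 0.
\end{equation}

\begin{Theorem}\label{MainTheorem}
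    For every $n \geq 1$ the space $\Sp(n+2)/(\U(n) \times \Sp(1) \times \Sp(1))$ has no $\Sp(n+2)$-invariant Einstein metric.
\end{Theorem}
\noindent\textit{Proof:}
Suppose that $g$ is such a metric. We have $k = 2$, $m = n$, $\mu = n + 1$ and $\sigma = 3$. Further, $y_{1} + y_{2} = 2$,
$y_{1} y_{2} = 1 - u$ and $2z = x(1 - u)$. Multiplying the equality (\ref{EqP}) by $1 - u$ we get
\begin{equation}\label{Key}
    2 \lambda z = 3 + 2 n z^{2} - (2\mu + 1) u.
\end{equation}
Equation (\ref{Difference}) becomes
\begin{equation*}
    (y_{1} - y_{2}) \Big( \mu + 2 - \frac{\mu v}{2} - \frac{1}{z} \Big) = 0,
\end{equation*}
so there are two cases.

First let $y_{1} = y_{2}$, i. e. $u = 0$. Put $h := \rho (2 - \rho) \in (0, 1]$. By (\ref{EqRho}) and (\ref{EqV}) we have
\begin{equation*}
    z = \frac{2h}{\mu + 2\rho}, \ \ \ \lambda = \frac{\mu + 2\rho}{2} + \frac{2\mu}{\mu + 2\rho}, \ \ \
    \lambda z - n z^{2} = h + \frac{4h (\mu - nh)}{(\mu + 2\rho)^{2}}.
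\end{equation*}
Since $n \geq \frac{\mu}{2}$, $(\mu + 2\rho)^{2} \geq 8 \mu \rho$ and $h < 2\rho$, it follows that
\begin{equation*}
    \lambda z - n z^{2} \leq h + \frac{h}{2\rho} \Big( 1 - \frac{h}{2} \Big) < 1 + \frac{h}{2} \leq \frac{3}{2}.
\end{equation*}
This contradicts (\ref{Key}).

Now let $y_{1} \neq y_{2}$. Then $\frac{1}{2} \mu v z = (\mu + 2) z - 1$, and (\ref{EqW}) together with $u \geq 0$ gives
\begin{equation*}
    2 \lambda z \leq 2 (\mu + 2) z - \frac{\mu v z}{2} - 2 z^{2} = (\mu + 2) z + 1 - 2 z^{2}.
\end{equation*}
By (\ref{Discriminant}) we have $(\mu + 2) z \leq 2 + \frac{1}{2} z^{2} - \frac{1}{2} \mu (\mu + 4) u$. Also
$\frac{1}{2} \mu (\mu + 4) \geq 2\mu + 1$ because $\mu \geq 2$. Hence
\begin{equation*}
    2 \lambda z \leq 3 - \frac{3}{2} z^{2} - (2\mu + 1) u,
\end{equation*}
which again contradicts (\ref{Key}).
\hfill$\Box$

\begin{Theorem}\label{LargeN}
    If $\Delta > 0$ and $\mu \geq 9 k^{9/2} / \Delta$, then $M_{n, \bk}$ has no $G$-invariant Einstein metric.
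\end{Theorem}
\noindent\textit{Proof:}
Suppose that $g$ is such a metric. Then $\lambda > 0$ by (\ref{EqV}). We estimate $k \lambda z$ from both sides.

From (\ref{EqRho}) we get $z \leq \frac{k^{2}}{2\mu}$. Since $\rho < k$, we have
$\mu v > \frac{2\mu^{2}}{\mu + 2k} > 2\mu - 4k$, so (\ref{EqW}) gives $\lambda < \frac{\mu}{2} + 2k$. Therefore
\begin{equation}\label{Upper}
    k \lambda z < \frac{k^{3}}{4} + \frac{k^{4}}{\mu}.
\end{equation}

Put $\eta := k^{3/2} / \mu$. From $\sigma < \frac{1}{2} k^{3}$ we get $\Delta < k^{3}$, so $\eta < \frac{1}{9}$.
By (\ref{Discriminant}) we have $(y_{i} - 1)^{2} \leq k u < \eta^{2}$, and thus $y_{i} y_{j} > (1 - \eta)^{2}$.
Using (\ref{EqP}) and (\ref{Variance}) we obtain
\begin{equation*}
    k \lambda z \geq (1 - \eta)^{2} \lambda \sum_{i < j} k_{i} k_{j} x_{ij} \geq (1 - \eta)^{2} \sigma - \frac{m}{2} k^{2} u.
\end{equation*}
Here $2 \eta \sigma < k^{9/2} / \mu$. Moreover, $m \leq \mu + 2k$, so $m u < k^{2} / \mu$ by (\ref{Discriminant}). Hence
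\begin{equation}\label{Lower}
    k \lambda z > \sigma - \frac{k^{9/2}}{\mu} - \frac{k^{4}}{2\mu}.
\end{equation}
As $k \geq 2$, the inequalities (\ref{Upper}) and (\ref{Lower}) give $\mu \Delta < 4 k^{9/2} + 6 k^{4} < 9 k^{9/2}$,
contrary to the assumption.
\hfill$\Box$

\begin{Corollary}
    Let $G$ be $\Sp(l)$ with $l \geq 3$, or $\SO(N)$ with $N$ sufficiently large. Then $G$ has a connected subgroup $H$ of
    maximal rank such that $G/H$ admits no $G$-invariant Einstein metric.
\end{Corollary}
\noindent\textit{Proof:}
For $\Sp(l)$ this is Theorem \ref{MainTheorem}. In the orthogonal case (\ref{Delta}) gives $\Delta = 600$ for
$\bk = (10, 10, 10)$ and $\Delta = 729$ for $\bk = (10, 10, 11)$. So Theorem \ref{LargeN} covers all large even and odd $N$.
\hfill$\Box$

\begin{Remark}
    By (\ref{Delta}), in the symplectic case $\Delta > 0$ whenever no $k_{i}$ exceeds $\frac{k}{2}$.
\end{Remark}

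\subsection{Sharpness of the condition $\Delta > 0$}

\begin{Theorem}\label{Converse}
    Assume that $s = 2$ or that all $k_{i}$ are equal. If $\Delta < 0$, then $M_{n, \bk}$ has a $G$-invariant Einstein metric
    for all sufficiently large $n$.
\end{Theorem}
\noindent\textit{Proof:}
Since $0 < \sigma < \frac{1}{4} k^{3}$, the equation
\begin{equation}\label{Limit}
    k \rho (k - \rho) = \sigma
\end{equation}
has two simple roots in $(0, k)$.

Let all $k_{i}$ be equal, and take $y_{i} = 1$, $x_{ij} = x$. Then all $r_{i}$ coincide and all $r_{ij}$ coincide.
So the Einstein equation consists of (\ref{EqV}), (\ref{EqRho}) and the equality in (\ref{EqP}). The first two define
positive $\lambda$ and $z = e_{2} x / k$ as functions of $\rho \in (0, k)$. The third one is
\begin{equation*}
    k \lambda z - \frac{m k^{2} z^{2}}{2 e_{2}} = \sigma.
\end{equation*}
As $n \rightarrow \infty$, its left side tends to $k \rho (k - \rho)$ uniformly. Hence it has a solution for large $n$.

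Let $s = 2$. Now the Einstein equation consists of the same three equations and (\ref{Difference}). We eliminate $\lambda$
by (\ref{EqV}) and put
\begin{equation*}
    \varepsilon = \frac{1}{\mu}, \ \ \ x = \varepsilon \xi, \ \ \ y_{1} - y_{2} = \varepsilon^{2} \zeta.
\end{equation*}
Then $v = 2/(1 + 2 \varepsilon \rho)$ and $u = k_{1} k_{2} \varepsilon^{4} \zeta^{2} / k^{2}$. Divide (\ref{EqRho}) and
(\ref{Difference}) by $\varepsilon$. Together with the equality in (\ref{EqP}) they form a system for $(\xi, \rho, \zeta)$
which is smooth at $\varepsilon = 0$ and reduces there to
\begin{equation*}
    \frac{k_{1} k_{2} \xi}{2} = \sigma, \ \ \ \ \frac{k_{1} k_{2} \xi}{k} = 2 \rho (k - \rho), \ \ \ \
    \frac{k \zeta}{\xi} = \frac{k_{1} - k_{2}}{2} \xi.
\end{equation*}
This system is triangular, and its second equation becomes (\ref{Limit}). So it has a solution with $\xi > 0$ and
invertible Jacobi matrix. The implicit function theorem finishes the proof.
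\hfill$\Box$

\begin{Corollary}
    Fix $a, b \geq 1$. For all sufficiently large $n$ the space $\Sp(n + a + b)/(\U(n) \times \Sp(a) \times \Sp(b))$ has
    an invariant Einstein metric if and only if $(a - b)^{2} \geq a + b$.
\end{Corollary}
\noindent\textit{Proof:}
Here $k = a + b$ and $\Delta = k^{2} - (a - b)^{2} (k + 1)$. This number is positive for $(a - b)^{2} \leq k - 1$ and
negative for $(a - b)^{2} \geq k$.
\hfill$\Box$

\section{The dimension $14$ is minimal}

Denote the space $\Sp(3)/(\U(1) \times \Sp(1) \times \Sp(1))$ by $M^{14}$. Its Euler characteristic is $12$.

\begin{Theorem}\label{Fourteen}
    Let $G$ be a compact connected Lie group.
    \begin{enumerate}[(i)]
        \item Every simply connected space $G/H$ of positive Euler characteristic and of dimension less than $14$ has
            a $G$-invariant Einstein metric.
        \item The smooth manifold $M^{14}$ has no homogeneous Einstein metric.
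    \end{enumerate}
\end{Theorem}
\noindent\textit{Proof:}
A simply connected space $G/H$ of positive Euler characteristic is a product of quotients of simple groups by connected
subgroups of maximal rank (see \cite{HS, BS}). We list the factors of dimension at most $14$, using the description of
these subgroups in \cite{BS}.

For type $A$ all quotients are flag manifolds. Those of dimension $14$ are $\mathbb{C}P^{7}$ and
$\SU(5)/\mathrm{S}(\U(3) \times \U(1) \times \U(1))$. For $B_{2}$ and $G_{2}$ the dimension is at most $12$, and either $H$ is
maximal or $G/H$ is a flag manifold. For the other exceptional groups the dimension is at least $16$.
For the remaining groups the quotients by maximal subgroups are
\begin{equation*}
    S^{2l} \ (3 \leq l \leq 7), \ \ \ \SO(N)/(\SO(N-2) \times \SO(2)) \ (N = 7, 8, 9),
\end{equation*}
\begin{equation*}
    \SO(7)/(\SO(4) \times \SO(3)), \ \ \ \SO(8)/\U(4), \ \ \ \Sp(3)/\U(3), \ \ \ \mathbb{H}P^{2}, \ \ \ \mathbb{H}P^{3}.
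\end{equation*}
Passing to smaller subgroups adds three spaces of dimension less than $14$. They are the flag manifolds $\SO(7)/\U(3)$ and
$\Sp(3)/(\U(1) \times \Sp(2))$, and the space $\Sp(3)/\Sp(1)^{3}$. In dimension $14$ it adds
$\mathbb{C}P^{7} = \Sp(4)/(\U(1) \times \Sp(3))$, the space $M^{14}$ and
\begin{equation}\label{Three}
    \frac{\SO(7)}{\SO(2) \times \SO(4)}, \ \ \ \ \frac{\SO(7)}{\U(2) \times \SO(3)}, \ \ \ \ \frac{\Sp(3)}{\U(2) \times \Sp(1)}.
\end{equation}

Flag manifolds and quotients by maximal subgroups have invariant Einstein metrics, as recalled in the introduction.
The normal metric on $\Sp(3)/\Sp(1)^{3}$ is Einstein, since its three non-equivalent isotropy summands are permuted
transitively by isometries. All the Einstein constants are positive, so the factors can be scaled to a common constant.
This proves (i).

A homogeneous metric on $M^{14}$ presents this manifold as a quotient of a compact connected group.
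By Theorem \ref{MainTheorem}, to prove (ii) it suffices to exclude non-trivial products and the other $14$-dimensional
spaces of the list. The spaces $S^{14}$, $\mathbb{C}P^{7}$, $\SO(9)/(\SO(7) \times \SO(2))$ and the quotient of $\SU(5)$
have Euler characteristics $2$, $8$, $8$ and $20$. For the rest we use Borel's theorem \cite{Bor}: the ring
$H^{*}(G/H, \mathbb{R})$ is the ring of invariants of the Weyl group of $H$ modulo the invariants of positive degree of
the Weyl group of $G$. For $\Sp(3)$ and $\SO(7)$ the latter are the symmetric functions of $t_{1}^{2}, t_{2}^{2}, t_{3}^{2}$,
where $\deg t_{i} = 2$.

The ring $H^{*}(M^{14}, \mathbb{R})$ is therefore generated by $a = t_{1}$ and $b = t_{2}^{2}$, and its only relation
of degree at most $8$ is $a^{4} + a^{2} b + b^{2} = 0$. This quadratic form in $a^{2}$, $b$ is definite. Hence
\textit{the product of two non-zero classes of degree $4$ is non-zero}. For the first space in (\ref{Three}) the generators are
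$t_{1}$, $t_{2} t_{3}$ and the first relation is $(t_{2} t_{3})^{2} - t_{1}^{4} = 0$. For the other two the generators are
$c_{1} = t_{1} + t_{2}$, $c_{2} = t_{1} t_{2}$ and the first relation is $c_{2}^{2} - (c_{1}^{2} - 2c_{2})^{2} = 0$.
Both relations split into two non-zero factors of degree $4$, so these spaces are excluded.

If $M^{14}$ were a non-trivial product, each factor would carry one generator. The ring would then be
$\mathbb{R}[\alpha, \beta]/(\alpha^{i}, \beta^{j})$ with $\deg \alpha = 2$, $\deg \beta = 4$, $ij = 12$ and $i + 2j = 10$.
Thus $(i, j) = (6, 2)$ or $(4, 3)$, and one of the non-zero classes $\beta$, $\alpha^{2}$ would have zero square.
This is impossible.
\hfill$\Box$

\section{Existence depends on the slope}

Let $p \neq q$ be coprime positive integers. Consider the circle
\begin{equation*}
    \U(1)_{p, q} := \big\{ \big( \text{diag}(c^{p}, 1, 1), \, c^{q} \big) \ | \ c \in \U(1) \big\} \subset \Sp(3) \times \Sp(1)
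\end{equation*}
and the simply connected $17$-dimensional space
\begin{equation*}
    N_{p, q} := \big( \Sp(3) \times \Sp(1) \big) / \big( \U(1)_{p, q} \times \Sp(1) \times \Sp(1) \big),
\end{equation*}
where $\Sp(1) \times \Sp(1) \subset \Sp(3)$ is as before. It is a circle bundle over $M^{14} \times S^{2}$.
Its isotropy module is the sum of $V$, $W_{1}$, $W_{2}$, $P_{12}$, the tangent plane $V'$ of $S^{2}$ and the vertical line.
The circle rotates $V$ and $V'$ with the weights $2p$ and $2q$. So for all $p \neq q$ these six modules are irreducible and
pairwise non-equivalent, i. e. all these slopes are generic.

\begin{Theorem}\label{Slopes}
    There are constants $0 < c < C$ such that $N_{p, q}$ has no invariant Einstein metric for $q/p < c$ and has one for $q/p > C$.
\end{Theorem}
\noindent\textit{Proof:}
An invariant metric is a connection metric over the product of a metric (\ref{Metric}) on $M^{14}$ and the metric
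$v' Q|_{V'}$ on $S^{2}$. We keep the normalization $y_{1} + y_{2} = 2$. Let $e$, $e'$ be the $Q$-unit generators of
$\mathfrak{u}(1) \subset \mathfrak{sp}(3)$ and $\mathfrak{u}(1) \subset \mathfrak{sp}(1)$. Let $\tau$, $\tau'$ be
the squared lengths of their images in the vertical line. Since $pe + qe'$ lies in the isotropy algebra,
\begin{equation}\label{Slope}
    p^{2} \tau = q^{2} \tau'.
\end{equation}
The operator $-\text{ad}_{e}^{2}$ equals $2$ on $V$, $\frac{1}{2}$ on $W$ and $0$ on $P_{12}$, while $-\text{ad}_{e'}^{2} = 2$
on $V'$. By O'Neill's formulas (see \cite[Ch. 9]{Bes}) the Einstein equation takes the form
\begin{equation}\label{Base}
    \lambda = r_{V} - \frac{\tau}{v^{2}} = r_{1} - \frac{\tau y_{1}^{2}}{4} = r_{2} - \frac{\tau y_{2}^{2}}{4} = r_{12},
\end{equation}
\begin{equation}\label{Fibre}
    \lambda = \frac{2}{v'} - \frac{\tau'}{{v'}^{2}} = \tau \Big( \frac{1}{v^{2}} + 1 + u \Big) + \frac{\tau'}{{v'}^{2}},
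\end{equation}
where $r_{V}$, $r_{i}$, $r_{12}$ are given by Theorem \ref{RicciTheorem} with $\mu = k = 2$, $m = 1$. Put $\theta := \tau / v$.
In the same way as (\ref{EqV}), (\ref{EqW}) and (\ref{Key}), we deduce from (\ref{Base}) that
\begin{equation}\label{Perturbed}
    \lambda = \frac{2 - \theta}{v} + v (1 + u) = 4 - \frac{(2 + \theta) v}{4} (1 + u) - z,
\end{equation}
\begin{equation}\label{KeyOne}
    2 \lambda z = 3 + 2 z^{2} - 5u.
\end{equation}

Suppose that solutions exist for a sequence of slopes with $q/p \rightarrow 0$. By (\ref{Fibre}) we have $\lambda > 0$ and
$\lambda \tau' = \lambda v' (2 - \lambda v') \leq 1$. So $\lambda \tau \leq (q/p)^{2}$ by (\ref{Slope}). The equations also
give $\lambda > 2/v - \tau / v^{2}$ and $\lambda > \tau / v^{2}$, hence $\lambda v > 1$. Therefore
$\theta < \lambda \tau \rightarrow 0$. From (\ref{Perturbed}) we get
\begin{equation*}
    \frac{2 - \theta}{v} + \frac{(6 + \theta) v}{4} (1 + u) = 4 - z < 4.
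\end{equation*}
Thus $v$ stays in a compact subset of $(0, \infty)$, $z < 4$ and $(2 - \theta)(6 + \theta)(1 + u) < 16$.
Along a subsequence $v$, $y_{1}$, $y_{2}$, $z$, $\lambda$ converge, and in the limit $u \leq \frac{1}{3}$. Then the limits of
$y_{1}$, $y_{2}$ are positive. By (\ref{KeyOne}) so are the limits of $z$ and $x = 2z/(1 - u)$. Since $\tau \rightarrow 0$,
the equations (\ref{Base}) show that the limit is an invariant Einstein metric on $M^{14}$. This contradicts
Theorem \ref{MainTheorem}.

Now let $\varepsilon := (p/q)^{2}$ be small. We look for a solution with $y_{1} = y_{2} = 1$. For such metrics (\ref{Base})
is equivalent to (\ref{Perturbed}) and (\ref{KeyOne}). We use (\ref{Perturbed}) to define $\lambda$ and $z$ as functions of
$(v, \theta)$, and put
\begin{equation*}
    \gamma := \frac{\theta}{\lambda} \Big( \frac{1}{v} + v \Big), \ \ \ \text{ so that } \ \
    1 - \gamma = \frac{1 - \theta}{\lambda} \Big( \frac{2}{v} + v \Big).
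\end{equation*}
The equations (\ref{Fibre}) are solved by $v' = 2 / ((2 - \gamma) \lambda)$ and $\tau' = (1 - \gamma) \lambda {v'}^{2}$.
After that (\ref{Slope}) becomes
\begin{equation*}
    4 (1 - \gamma) = \varepsilon \, \theta v \lambda (2 - \gamma)^{2}.
\end{equation*}
For $\varepsilon = 0$ and every $v \in [\frac{1}{3}, \frac{1}{2}]$ this equation has the simple root $\theta = 1$. So for small
$\varepsilon > 0$ it has a root $\theta_{\varepsilon}(v)$ which is continuous in $v$ and tends to $1$ uniformly.
For this root $\tau$, $\tau' = \varepsilon \tau$ and $v'$ are positive.

It remains to satisfy (\ref{KeyOne}). For $\theta = 1$ we have $\lambda = \frac{1}{v} + v$ and
$z = 4 - \frac{1}{v} - \frac{7v}{4}$, which is positive on $[\frac{1}{3}, \frac{1}{2}]$. The function
$2 \lambda z - 3 - 2z^{2}$ then equals $-\frac{41}{72}$ at $v = \frac{1}{3}$ and $\frac{3}{32}$ at $v = \frac{1}{2}$.
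For small $\varepsilon$ the positivity of $z$ and the change of sign persist along $\theta = \theta_{\varepsilon}(v)$.
A zero of this function gives an invariant Einstein metric on $N_{p, q}$.
\hfill$\Box$

\end{document}
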